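\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\vd}{\dot\partial}
\newcommand{\vv}{^{\mathsf v}}
\newcommand{\hh}{^{\mathsf h}}
\newcommand{\til}[1]{\widetilde{#1}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[An anisotropic Weyl--Schouten theorem]{A Weyl--Schouten theorem for anisotropically conformal pseudo-Finsler metrics}
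\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inagaki, Javaloyes and Mar\c cal have shown that an anisotropic conformal change of a pseudo-Finsler metric shifts the null flag curvature by a function of the flagpole. We extend their formula to the whole Jacobi operator of a lightlike vector, and then study the converse question of how much curvature such a change can remove. In any signature, we prove that a metric with real analytic lightcone is locally anisotropically conformal to a metric of zero flag curvature if and only if its null Weyl curvature vanishes. In dimension three, a null Cotton curvature takes its place. The flat metric is obtained in lightlike and non-lightlike directions alike, with prescribed value at one point. For smooth lightcones, the same condition characterizes flatness to infinite order along the cone, and exact flatness near the cone when there is a transverse symmetry. Finally, we show in every dimension $n\geq3$ that the theorem is false for general smooth conic metrics.
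\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------

The propagation of light determines the metric of a spacetime only up to a conformal factor. The Weyl--Schouten theorem says when this factor can be chosen, locally, so as to remove all the curvature: the only obstruction is the Weyl tensor in dimension $n\geq4$, and the Cotton tensor in dimension three. In an anisotropic medium, or in a Zermelo navigation problem, the lightcones are no longer quadratic. They are the zeros of a pseudo-Finsler metric $L$, and they determine $L$ up to a factor $\varphi$ that depends on both the point and the direction \cite{JS}. We ask how much of the curvature of $L$ can be removed with this larger freedom.

The starting point is the main theorem of Inagaki, Javaloyes and Mar\c cal \cite[Theorem~5.3]{IJM}. If $v$ is lightlike and $w$ is non-null and tangent to the cone at $v$, the null flag curvatures of $L$ and $\til L=\varphi L$ satisfy
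\begin{equation}\label{IJMeq}
\til\K_v(w)=\K_v(w)-\frac12\frac{\varphi''}{\varphi}+\frac34\frac{(\varphi')^2}{\varphi^2},
\end{equation}
where primes are derivatives along the geodesic with velocity $v$. Thus the trace-free part of $\K_v$, the null Weyl curvature, is an invariant of the cone; see also \cite{HS,Mak}. Formula \eqref{IJMeq} concerns only null flags, and it gives only a necessary condition for $L$ to be conformal to a flat metric. By \emph{flat} we mean that the Jacobi operator, or equivalently the flag curvature, vanishes identically.

We first remove the hypothesis on $w$ and compute the change of the whole Jacobi operator at a lightlike vector (Theorem~\ref{law}). In particular, we determine the term left unspecified in \cite[Corollary~5.4]{IJM}. This term leads to a second invariant, the null Cotton curvature. We call $L$ \emph{Weyl-flat} if its null Weyl curvature vanishes, when $n\geq4$, or if its null Cotton curvature vanishes, when $n=3$.

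Our main result is that there is no further obstruction in the analytic case: \emph{a pseudo-Finsler metric with real analytic lightcone is locally anisotropically conformal to a flat one if and only if it is Weyl-flat} (Theorem~\ref{analytic}). The statement is local in the manifold, but it covers any compact set of directions. For a Lorentz--Finsler metric, for instance, a condition on null flags alone produces a flat metric on all the causal vectors over a neighborhood of a point. Unlike in the classical theorem, the cone need not be that of a Minkowski space (Remark~\ref{notMink}).

One would like to drop analyticity. A smooth Weyl-flat metric can always be made flat to infinite order along the cone, and it can be made exactly flat near the cone if the cone has a transverse symmetry (Theorem~\ref{smooth}). Consequently, a smooth Finsler metric $F$ in dimension at least three has scalar flag curvature if and only if $\tau^2-F^2$ is locally anisotropically conformally flat near its lightcone (Corollary~\ref{scalar}). In general, however, analyticity cannot be dropped: there are smooth conic counterexamples of index two in every dimension $n\geq3$ (Theorem~\ref{counter}). We do not know whether exact flatness can always be achieved for smooth Lorentz--Finsler metrics defined on a whole convex cone.

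Two earlier results are close to ours. Makhmali \cite{Mak} proved that a cone structure with vanishing Weyl curvature and vanishing Fubini cubic form is the flat quadratic one. He also related the vanishing of the Weyl curvature alone to Lie contact structures on the space of light rays, and our Lemma~\ref{foliation} is a version of that correspondence. Feng \cite{Feng} proved that a Randers metric has scalar flag curvature exactly when its stationary Lorentzian lift is conformally flat. Corollary~\ref{scalar} is the counterpart for arbitrary Finsler metrics. As for the methods, the Riemann--Hilbert problem that we solve comes from Penrose's nonlinear graviton \cite{Pen}; see \cite{Gro} for path geometries and \cite{Cra} for the metrizability of flat sprays. The counterexample follows the idea of the non-realizable CR structures of Nirenberg \cite{Nir74} and Jacobowitz--Treves \cite{JT}.

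Section~\ref{prelim} collects the facts about sprays that we need. Sections~\ref{seclaw} and~\ref{seccotton} contain the transformation law and the null Cotton curvature. In Section~\ref{secinf} we continue the lightlike geodesics of a Weyl-flat metric to infinite affine parameter. This is used in Section~\ref{secan} for analytic cones and in Section~\ref{secsm} for smooth ones. The counterexample is in Section~\ref{secex}, and it relies on an estimate proved in Appendix~\ref{app}.

%--------------------------------------------------------------------
\section{Preliminaries on sprays and pseudo-Finsler metrics}\label{prelim}
%--------------------------------------------------------------------

\subsection{Sprays and the Jacobi operator}
Throughout, $M$ has dimension $n\geq3$ and $A\subset TM\setminus\mathbf 0$ is open and conic. A spray on $A$ is a vector field $X=v^i\partial_{x^i}-2G^i\partial_{v^i}$ with $G$ positively $2$-homogeneous; see \cite{Shen}. For an anisotropic vector field $w=w(x,v)$, with $G^i_j=\partial_{v^j}G^i$, put
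\[
w\vv=w^i\partial_{v^i},\qquad w\hh=w^j(\partial_{x^j}-G^i_j\partial_{v^i}),\qquad (w')^i=Xw^i+G^i_jw^j .
\]
Thus $X=v\hh$, and $\Delta=v\vv$ is the Liouville field. For a function $f$ we write $f'=Xf$, $\vd f(w)=w\vv f$ and $\nabla f(w)=w\hh f$. These operators extend to tensors, $\nabla$ being the Berwald derivative. The Jacobi operator is
\[
\J^i_k=2\partial_{x^k}G^i-X(G^i_k)-G^i_jG^j_k .
\]
It satisfies $\J v=0$ and
\begin{equation}\label{brackets}
[X,w\vv]=-w\hh+(w')\vv,\qquad [X,w\hh]=(w')\hh+(\J w)\vv .
\end{equation}
In particular,
\begin{equation}\label{ricci}
\vd(f')=(\vd f)'+\nabla f,\qquad (\nabla f)'-\nabla(f')=\vd f\circ\J .
\end{equation}
Let $\gamma_v$ be the geodesic with initial velocity $v$. The derivative of $v\mapsto\gamma_v(t)$ in the direction $u\hh+w\vv$ is $J(t)$, where $J''+\J J=0$, $J(0)=u$ and $J'(0)=w$.

Let $\til X=X-2D\vv$ be another spray and $B=\vd D$. Then $\til G^i_j=G^i_j+B^i_j$, and substitution in the definition of $\J$ gives
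\begin{equation}\label{twosprays}
\til\J=\J+2\nabla D-B'+2(\vd B)(\cdot,D)-B^2 .
\end{equation}

\subsection{Pseudo-Finsler metrics}
A pseudo-Finsler metric is a smooth, positively $2$-homogeneous function $L:A\to\R$ whose fundamental tensor $g=\frac12\vd^2L$ is nondegenerate. Its lightcone is the hypersurface $\C=L^{-1}(0)$. We put $\ell=g(v,\cdot)$ and $v^\perp=\ker\ell_v$. For the geodesic spray of $L$, one has $\nabla L=0$ and $\ell'=0$, and $\J$ is the $g$-self-adjoint operator $R_v(\cdot,v)v$ of \cite{IJM}. Along $\C$, all the lifts $w\hh$ are tangent to $\C$, and so is $w\vv$ for $w\in v^\perp$.

If $X$ is any spray and $X-2D\vv$ is the geodesic spray of a metric $\til L$, the Euler--Lagrange equations read
\begin{equation}\label{EL}
4\til g(D,\cdot)=\vd(\til L')-2\nabla\til L ,
\end{equation}
where the derivatives are those of $X$.

For $v\in\C$ and $w\in v^\perp$ with $g_v(w,w)\neq0$, the null flag curvature is $\K_v(w)=g_v(\J w,w)/g_v(w,w)$. The operator induced by $\J$ on $v^\perp/\R v$ has trace $\operatorname{Ric}=\operatorname{tr}\J$, and its trace-free part is the null Weyl curvature \cite[\S6]{IJM}.

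In local statements we fix a point $o$ and a compact set $Q\subset A_o$, the subscript denoting the fiber over $o$. We use a chart centered at $o$, and we may assume that $Q$ lies in the Euclidean unit sphere $S$. A \emph{normalized factor near $Q$} is a smooth, positive, $0$-homogeneous function $\varphi$ on a conic neighborhood of $Q$ in $TM$ that equals $1$ over $o$. Then $\varphi L$ is a pseudo-Finsler metric near $Q$. Since $0$ is a regular value of $L$, a metric that equals $L$ over $o$ and vanishes on $\C$ is of this form near $Q$.

\subsection{A criterion for flatness}
All our flat metrics will come from the following lemma.

\begin{lemma}\label{flat}
Let $x(a,b)\in\R^n$ be smooth near $\{0\}\times\R_+Q\subset\R^n\times\R^n$ and $0$-homogeneous in $b$. Put
\[
X_0=b\cdot\partial_a,\qquad N=(\partial_ax)^{-1}\partial_bx ,
\]
and assume that $x=0$, $\partial_ax=I$ and $X_0N=0$ on $\{0\}\times Q$. Then the map $(a,b)\mapsto(x,X_0x)$ makes $(a,b)$ a coordinate system on $TM$ near $Q$, and $b$ restricts to a coordinate system on $T_oM$.

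Let $\til L$ be a pseudo-Finsler metric that depends only on $b$. If $X_0N\equiv0$, then $\til L$ is flat, with geodesic spray $X_0$. If $X_0N$ vanishes to infinite order along a set, then so does the Jacobi operator of $\til L$.
\end{lemma}

\begin{proof}
The fields $V_i=\partial_{b^i}-N_i^j\partial_{a^j}$ span $\ker\d x$, and
\[
[X_0,V_i]=-\partial_{a^i}-(X_0N^j_i)\partial_{a^j}.
\]
So $V_i(X_0x)=\partial_{a^i}x$ on $\{0\}\times Q$. The map $(x,X_0x)$ is therefore a local diffeomorphism along this set, and it is the identity on it. This proves the first assertion. In the new coordinates $X_0$ is a spray, and $V_i=e_i\vv$ for some frame $e_i$.

If $X_0N\equiv0$, then \eqref{brackets}, applied to the spray $X_0$, gives
\[
0=[X_0,[X_0,V_i]]=-2(e_i')\hh+(e_i''-\J e_i)\vv .
\]
Hence $e_i'=0$, $\J=0$ and $e_i\hh=\partial_{a^i}$. Thus $\nabla\til L=0$, and $D=0$ in \eqref{EL}. For the last assertion, read these identities modulo functions that vanish to infinite order along the set, and use \eqref{twosprays}.
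\end{proof}

%--------------------------------------------------------------------
\section{Jacobi operator of anisotropically conformal metrics}\label{seclaw}
%--------------------------------------------------------------------

Let $L$ and $\til L=\varphi L$ be pseudo-Finsler metrics; we may assume $\varphi>0$. Using the derivatives of $L$, define a function $P$, a one-form $p$ and a vector field $U$ by
\[
P=\frac{\varphi'}{2\varphi},\qquad p=\vd P,\qquad \til g(U,\cdot)=\varphi\,p-\nabla\varphi .
\]

\begin{theorem}\label{law}
The geodesic spray of $\til L$ is $X-2D\vv$, with $D=Pv+\frac12LU$. For every $v\in\C$ and every tangent vector $w$ at the same point,
\begin{multline}\label{laweq}
\til\J_v(w)=\J_v(w)+(P^2-P')\,w+(2\nabla P-p'-Pp)(w)\,v\\
-\ell_v(w)\big(U'-PU+p(U)v\big).
\end{multline}
\end{theorem}

\begin{proof}
We have $\til L'=2P\til L$ and $\nabla\til L=L\nabla\varphi$. So \eqref{EL} becomes $4\til g(D,\cdot)=4P\til g(v,\cdot)+2L\til g(U,\cdot)$, which is the first assertion.

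The remaining identities are taken along $\C$. There $\til g(v,\cdot)=\varphi\ell$, and $p(v)=P$ by homogeneity, so $\ell(U)=-P$. Moreover $B=PI+C$, where $C(w)=p(w)v+\ell(w)U$. Since $\nabla L=0$, $\ell'=0$ and $B$ is $1$-homogeneous,
\begin{gather*}
\nabla D(w)=\nabla P(w)v,\qquad B'(w)=P'w+p'(w)v+\ell(w)U',\\
2(\vd B)(\cdot,D)-B^2=2PB-B^2=P^2I-C^2 .
\end{gather*}
Finally, $C^2(w)=Pp(w)v+\ell(w)(p(U)v-PU)$. Inserting these expressions in \eqref{twosprays} gives \eqref{laweq}.
\end{proof}

With $f=\varphi^{-1/2}$, we have
\begin{equation}\label{schwarz}
P^2-P'=\frac{f''}{f}=-\frac12\frac{\varphi''}{\varphi}+\frac34\frac{(\varphi')^2}{\varphi^2}.
\end{equation}
Since $\til g=\varphi g$ on $v^\perp$, formula \eqref{IJMeq} is the case $w\in v^\perp$ of \eqref{laweq}, read modulo $v$. Locally, every shift occurs.

\begin{proposition}\label{prescribe}
For every smooth $2$-homogeneous function $k$ on $A$, there is a normalized factor near $Q$ such that $\til\K_v(w)=\K_v(w)+k(v)$. It is analytic if $L$ and $k$ are.
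\end{proposition}

\begin{proof}
The conic hypersurface $\sum x^iv^i=0$ contains $A_o$ and is transverse to $X$ there. Solve $f''=kf$ with $f=1$ and $f'=0$ on this hypersurface. By uniqueness, $f$ is $0$-homogeneous. Take $\varphi=f^{-2}$ and use \eqref{schwarz}.
\end{proof}

%--------------------------------------------------------------------
\section{Null Cotton curvature}\label{seccotton}
%--------------------------------------------------------------------

Assume that the null Weyl curvature vanishes, as it always does when $n=3$. Then
\[
\J_v(w)=\kappa\,w+\theta(w)\,v,\qquad v\in\C,\quad w\in v^\perp,
\]
where $\kappa=\operatorname{Ric}/(n-2)$ and $\theta$ is a one-form on $v^\perp$ with $\theta(v)=-\kappa$.

\begin{definition}
Put $\Sc=\frac13(\vd\kappa-\theta)$. The \emph{null Cotton curvature} is the one-form $\Y=\nabla\kappa-\Sc'$ on $v^\perp$.
\end{definition}

For a semi-Riemannian metric with Schouten tensor $\mathrm{Sch}$, we get $\Sc=\mathrm{Sch}(v,\cdot)$, and $\Y$ is a contraction of the Cotton tensor.

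\begin{proposition}\label{cotton}
The null Cotton curvature is invariant under anisotropic conformal changes.
\end{proposition}

\begin{proof}
All forms are restricted to $v^\perp$. By \eqref{laweq} and \eqref{ricci},
\begin{gather*}
\til\kappa=\kappa+P^2-P',\qquad \vd\til\kappa=\vd\kappa+2Pp-p'-\nabla P,\\
\til\theta=\theta+2\nabla P-p'-Pp,\qquad \til\Sc=\Sc+Pp-\nabla P .
\end{gather*}
On $v^\perp$ we have $B(w)=Pw+p(w)v$, and $\til\Sc(v)=\til\kappa$. Expressing the derivatives of $\til L$ through those of $L$, and using homogeneity, we obtain
\begin{align*}
\til\Y&=\big(\nabla\til\kappa-P\vd\til\kappa-2\til\kappa p\big)-\big(\til\Sc'-3P\til\Sc-\til\kappa p\big)\\
&=\Y+(\nabla P)'-\nabla(P')-\kappa p-P\theta .
\end{align*}
By \eqref{ricci}, $(\nabla P)'-\nabla(P')=p\circ\J=\kappa p+P\theta$.
\end{proof}

\begin{corollary}\label{necessary}
Weyl-flatness depends only on the lightcone. If, near each lightlike vector, $L$ is anisotropically conformal to a metric whose Jacobi operator vanishes along $\C$, then $L$ is Weyl-flat.\qed
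\end{corollary}

%--------------------------------------------------------------------
\section{Lightlike geodesics at infinite parameter}\label{secinf}
%--------------------------------------------------------------------

Let $L$ be Weyl-flat. By Proposition~\ref{prescribe}, we may and do assume in this section that $\kappa=0$. The map $(v,t)\mapsto\gamma_v(t)$ is a submersion near $\C\times\{0\}$, and we denote the kernel of its differential by $\D$. Although the geodesics exist only for small $t$, this distribution extends to all $t$.

\begin{lemma}\label{foliation}
The distribution $\D$ extends to an involutive distribution of rank $n$ on $\C\times\R\mathrm P^1$. In the coordinate $\sigma=1/t$, it is spanned by
\begin{equation}\label{Dinf}
X+\sigma^2\partial_\sigma,\qquad \Delta+\sigma\partial_\sigma,\qquad \sigma w\vv-w\hh+\tfrac13\theta(w)\partial_\sigma\quad(w\in v^\perp).
\end{equation}
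\end{lemma}

\begin{proof}
Let $w(s)$ be the parallel transport of $w\in v^\perp$ along $\gamma_v$, and fix $t$. The Jacobi field with $J(0)=-tw$ and $J'(0)=w$ is $(s-t)w(s)+f(s)\dot\gamma_v(s)$, where $\ddot f(s)=(t-s)\theta(w(s))$ and $f(0)=\dot f(0)=0$. Its value at $s=t$ is $q_w\dot\gamma_v(t)$, with
\[
q_w(v,t)=\int_0^t(t-s)^2\,\theta(w(s))\,\d s .
\]
Hence, if $v,e_1,\dots,e_{n-2}$ is a local frame of $v^\perp$, then $\D$ is spanned by
\[
X-\partial_t,\qquad \Delta-t\partial_t,\qquad V_i=e_i\vv-te_i\hh-q_{e_i}\partial_t .
\]

We claim that $\theta'=0$. For $n=3$ this is the hypothesis, since $\Y=\theta'/3$ when $\kappa=0$. For $n\geq4$, consider the linear map that kills $\partial_t$ and sends $u\hh+w\vv$ to $u+tw$ modulo $v$. It vanishes on $\D$, and in particular on
\[
[V_i,V_j]\equiv[e_i\vv-te_i\hh,\,e_j\vv-te_j\hh]+q_{e_i}e_j\hh-q_{e_j}e_i\hh\pmod{\partial_t}.
\]
Taking $j\neq i$, we see that $q_{e_i}$ is a polynomial of degree at most three in $t$. Since $\partial_t^3q_w=2\theta(w(t))$, the claim follows.

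Thus $q_w=t^3\theta(w)/3$. The frame of $\D$ is polynomial in $t$, and so it is defined and involutive for all $t$. The fields $X-\partial_t$, $\Delta-t\partial_t$ and $\sigma V_i$ are those of \eqref{Dinf}, and they remain independent at $\sigma=0$.
\end{proof}

Let $\Omega$ be a relatively compact neighborhood of $Q$ in $A_o\cap S$, which we shrink when necessary, and let $Z=\C_o\cap\Omega$. Choose a field $\nu:Z\to\R^n$ transverse to $\C_o$. For small $u$, choose a smooth family of lightlike vectors $v(z,u)$ at the points $u\nu(z)$, with $v(z,0)=z$.

The submanifold $\mathcal T=\{(v(z,u),\sigma)\}$ has dimension $n$. At $u=0$, its tangent space is spanned by $\partial_\sigma$, the lifts $e\vv$ with $e\in T_zZ$, and a vector that projects to $\nu(z)$. By \eqref{Dinf}, it is complementary to $\D$ for every finite $\sigma$. So the coordinates $(z,u,\sigma)$ of $\mathcal T$ extend uniquely to germs of first integrals $(\mathsf z,\mathsf u,\mathsf s)$ of $\D$ along $Z\times\R$. We will use the first integral
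\begin{equation}\label{ydef}
y=\frac{\mathsf z}{\mathsf s}+\mathsf u\,\nu(\mathsf z).
\end{equation}
It equals $tz+u\nu(z)$ on $\mathcal T$. For each $v\in\C$ near $Z$, it has a simple pole near $\sigma=0$, \emph{with residue in the fixed cone $\C_o$}. If the data are analytic, the same construction works for complex $\sigma$.

%--------------------------------------------------------------------
\section{Flat metrics with a given analytic lightcone}\label{secan}
%--------------------------------------------------------------------

\begin{definition}
Let $\omega\in S$ and $r>0$. A \emph{gluing map at $\omega$}, of radius $r$, is a holomorphic map $\Psi$ from a neighborhood of the circle $\{t\omega:|t|=r\}\subset\CC^n$ to $\CC^n$ with the following properties. It commutes with conjugation; $\Psi(t\omega)$ and $\Gamma(t)=\d\Psi(t\omega)$ extend holomorphically to $|t|\leq r$; and the extensions satisfy $\Psi(t\omega)=t\omega+O(t^2)$, $\Gamma(0)=I$ and $\det\Gamma\neq0$.
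\end{definition}

\begin{lemma}\label{RH}
Let $\Psi$ be a gluing map at $\omega$. For $(a,b)\in\CC^{2n}$ near $(0,\omega)$, there is a unique small function $c(t)$, holomorphic on $|t|\geq r$ and vanishing at infinity, such that
\[
x(a,b;t)=\Psi\big(tb+a+c(t)\big)
\]
extends holomorphically to $|t|\leq r$. It depends holomorphically on $(a,b)$, and $c=\partial_ac=\partial_bc=0$ at $(0,\omega)$. For real $(a,b)$, the map $x(a,b)=x(a,b;0)$ satisfies the hypotheses of Lemma~\ref{flat} at $\omega$, with $X_0N\equiv0$ and $X_0x=\partial_tx(a,b;0)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. Let $H_-$ be the Banach space of bounded holomorphic maps on $|t|>r-\varepsilon$ that vanish at infinity. Let $\Pi$ be the Laurent projection onto $H_-$ from the bounded holomorphic maps on $r-\varepsilon<|t|<r+\varepsilon$. We must solve $\Pi\Psi(tb+a+c)=0$. At $(0,\omega)$, $c=0$ is a solution. The linearization in $c$ is $\Pi\circ\Gamma$, with inverse $\Pi\circ\Gamma^{-1}$, and the linearization in $(a,b)$ is zero. So the implicit function theorem applies. By uniqueness, the solution does not depend on $\varepsilon$, it commutes with conjugation, and
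\begin{equation}\label{affine}
x(a+\mu b,\lambda b;t)=x(a,b;\lambda t+\mu)
\end{equation}
for $(\lambda,\mu)$ near $(1,0)$. This gives the homogeneity of $x(a,b)$ and the formula for $X_0x$. At $(0,\omega)$ we have $x=0$ and $\partial_ax=\Gamma(0)=I$.

Put $y=tb+a+c$, with $c=c_1/t+\cdots$. On the circle, the chain rule gives
\[
(\partial_ax)^{-1}\partial_bx=(\partial_ay)^{-1}\partial_by .
\]
The left side is holomorphic inside the circle. The right side is holomorphic outside, and equals $tI-\partial_ac_1+O(1/t)$. By Liouville's theorem, both sides equal $tI-\partial_ac_1$. By \eqref{affine}, for small $t$ the left side is $tI+N(a+tb,b)$. Hence $X_0N=0$.
\end{proof}

We will also use Cartan's Theorem B for real analytic manifolds \cite{Car,Gra}, through the following consequences. Analytic sections of analytic vector bundles can be lifted through surjective bundle maps and extended from closed analytic submanifolds, and they approximate smooth sections on compact sets.

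\begin{theorem}\label{analytic}
Let $L$ be a pseudo-Finsler metric of any signature in dimension $n\geq3$, whose lightcone is a real analytic hypersurface. The following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is Weyl-flat;
\item[(ii)] for every $o\in M$ and every compact $Q\subset A_o$, there is a normalized factor $\varphi$ near $Q$ such that $\varphi L$ is flat.
\end{enumerate}
If $L$ is analytic, then $\varphi$ can be taken analytic.
\end{theorem}

\begin{proof}
By Corollary~\ref{necessary}, (ii) implies (i). Assume (i). Near $\C$, the product of $|v|$ and the signed Euclidean distance to $\C_x$ is an analytic function of the form $\psi L$, with $\psi>0$. Along $\C$ its fundamental tensor is $\psi g+\vd\psi\otimes\ell+\ell\otimes\vd\psi$, which is nondegenerate. By Proposition~\ref{prescribe}, there is then an analytic metric near $Z$ with lightcone $\C$ and $\kappa=0$. We apply Section~\ref{secinf} to it, with analytic choices, and denote its geodesics by $\gamma_v$.

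Fix an analytic function $\rho$ on $\Omega$ with regular zero set $Z$. It exists because the ideal sheaf of $Z$ is an analytic line bundle, smoothly trivialized by $L_o$. In $\CC^n$ we use polar coordinates $y=t\omega=\omega/\sigma$, with $\omega$ in the complexification of $S$.

We call a gluing map $\Psi$ at $z\in Z$ \emph{adapted} if, for all $v\in\C$ near $z$,
\[
\gamma_v(t)=\Psi\big(\omega_v(t)/\sigma_v(t)\big)\qquad\text{on }|t|=r,
\]
where:
\begin{enumerate}
\item[(a)] $(\omega_v,\sigma_v)$ is holomorphic on a fixed neighborhood of $\{|t|\geq r\}\cup\{\infty\}$, and it tends uniformly to $(z,1/t)$ as $v\to z$;
\item[(b)] $\rho(\omega_v)$ vanishes at the zero of $\sigma_v$, which is unique and simple by (a).
\end{enumerate}
In that case $u_v=\rho(\omega_v)/\sigma_v$ is holomorphic, and it tends to $0$ by the maximum principle. We will construct an adapted map and then modify it twice, so that it is defined in all directions of $\Omega$.

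\begin{claim}\label{cl1}
For small $r$, the formula $\Psi_0(tz+u\nu(z))=\gamma_{v(z,u)}(t)$ defines an adapted gluing map at every $z\in Z$.
\end{claim}

Indeed, $(z,u,t)$ are holomorphic coordinates near each circle. The matrix $\Gamma(t)$ sends $z$, $e\in T_zZ$ and $\nu(z)$ to $\dot\gamma_z(t)$, $t^{-1}\partial_e\gamma_z(t)$ and $\partial_u\gamma_{v(z,u)}(t)|_{u=0}$, respectively. So it is holomorphic in the disc and equals $I+O(t)$. With $y$ as in \eqref{ydef}, both $\gamma_v(t)$ and $\Psi_0(y(v,t))$ are first integrals of $\D$. They agree on $\mathcal T$, so they are equal. Conditions (a) and (b) follow from $y=(\mathsf z+\mathsf s\,\mathsf u\,\nu(\mathsf z))/\mathsf s$.

\begin{claim}\label{cl2}
There are a neighborhood $O$ of $Z$ in $\Omega$ and an analytic map $E(\omega,t)=t\omega+O(t^2)$, defined near $O\times\{0\}$, such that $t\omega\mapsto E(\omega,t)$ is adapted at every $z\in Z$ for every small radius.
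\end{claim}

Apply Lemma~\ref{RH} to $\Psi_0$ at $z$. The differential of $(a,b)\mapsto(x,\partial_tx)|_{t=0}$ at $(0,z)$ is the identity. So for $\omega$ near $z$ there is a unique solution with initial data $(0,\omega)$. We write it as $E(\omega,t)=\Psi_0(Y(\omega,t))$, where $Y=tb+a+c$. By uniqueness, these maps fit together along $Z$, and $Y(\omega,t)=t\omega$ when $\rho(\omega)=0$. Also $\partial_\omega Y=tI$ at $z$.

Hence, in the coordinates $(\omega,\sigma)$, the map $Y$ is a biholomorphism near the disc $\{z\}\times\{|\sigma|\leq1/r\}$. It preserves $\{\sigma=0\}$ and fixes $\{\rho=0\}$ pointwise. Applying $Y^{-1}$ to the maps $(\omega_v,\sigma_v)$ of Claim~\ref{cl1}, we see that $E$ is adapted with radius $r$. Moreover, $E$ is a local biholomorphism at $tz$ for $0<|t|\leq r$, with differential $\Gamma(t)$. So, given $0<r_1<r$, the lift of $\gamma_v$ through $E$ continues to $r_1\leq|t|\leq r$ once $v$ is close to $z$. Thus $E$ is also adapted with radius $r_1$.

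\begin{claim}\label{cl3}
Claim~\ref{cl2} holds with $O=\Omega$, for a new map $E_1$.
\end{claim}

Write the values of $E$ in polar coordinates too. Then $E$ is a local diffeomorphism of $S\times\R$ that fixes $O\times\{0\}$ pointwise and has second component $t+O(t^2)$. Let $\beta(\omega,t)=(\omega,t\rho(\omega))$, and denote the coordinates in its target by $(\omega,u)$. This map is invertible away from $Z$.

Choose open sets $O_1\Subset O$ and $O_2\Subset\Omega\setminus Z$ that cover $Q$, and a compact neighborhood $O_3\subset O\setminus Z$ of $\overline O_1\cap\overline O_2$. Glue $O_1\times(-\varepsilon,\varepsilon)$ to $O_2\times(-\varepsilon,\varepsilon)$ by the restriction of $E\circ\beta^{-1}$ to $O_3\times[-\varepsilon,\varepsilon]$. For small $\varepsilon$, only points over the interior of $O_3$ are identified, and the graph of the identification is closed. We obtain a Hausdorff analytic manifold that contains $O_1\cup O_2$ as a hypersurface. We take this union as the new $\Omega$.

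The fields $\partial_u$ in the first chart and $\rho^{-1}\partial_t$ in the second define the same section of the normal bundle of $\Omega$. By Theorem B, it is represented by an analytic vector field on the glued manifold that equals $\partial_u$ along $Z$. The flow of this field parametrizes a neighborhood of $\Omega$ by an open subset of $\Omega\times\R$. Let $\alpha$ and $\delta$ be the expressions of this parametrization in the two charts, so that $\delta=E\circ\beta^{-1}\circ\alpha$ on the overlap. Writing $\alpha(\omega,u)=(\omega_1,u_1)$, we have
\begin{equation}\label{alpha}
u_1=u\,k(\omega,u),\qquad \rho(\omega_1)=\rho(\omega)+u\,m(\omega,u),
\end{equation}
with $k,m$ analytic, $k(\omega,0)=1$, and $m(z,0)=0$ for $z\in Z$. Therefore $\alpha$ lifts to the map
\[
\hat\alpha(\omega,u,\sigma)=\Big(\omega_1,\,u_1,\,\frac{\sigma+m}{k}\Big)
\]
of the set $\{\rho(\omega)=u\sigma\}$. The lift fixes every point $(z,0,\sigma)$, and its inverse is obtained in the same way from $\alpha^{-1}$. In the coordinates $(\omega,t)$, with $u=t\rho(\omega)$, it reads
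\[
\hat\alpha(\omega,t)=\Big(\omega_1,\frac{tk}{1+tm}\Big).
\]
So it extends $\beta^{-1}\circ\alpha\circ\beta$ analytically across $Z$.

Define $E_1=E\circ\hat\alpha$ over $O_1$ and $E_1=\delta\circ\beta$ over $O_2$. The two definitions agree, and both have the form $t\omega+O(t^2)$. Applying $\hat\alpha^{-1}$ to the triples $(\omega_v,u_v,\sigma_v)$ associated with $E$ gives triples for $E_1$ that satisfy (a) and (b). This proves Claim~\ref{cl3}.

\smallskip
For a small fixed radius, $E_1$ is a gluing map at every direction near $Q$. The solutions of Lemma~\ref{RH} have $c=0$ when $a=0$, and they fit together by uniqueness. Lemma~\ref{flat} gives analytic coordinates $(a,b)$ on $TM$ near $Q$, in which $(0,b)$ is the vector $b\in T_oM$. The metric $\til L=L_o(b)$ is flat and equals $L$ over $o$.

It remains to show that $\til L$ vanishes on $\C$. Let $v\in\C$ be near $z\in Z$, and let $\sigma_v$ vanish at $1/t=\sigma_0$. The lift $y_v=\omega_v/\sigma_v$ of $\gamma_v$ is unique, so it commutes with conjugation, and the small number $\sigma_0$ is real. After the substitution $t=s/(1+\sigma_0s)$, we get $y_v=sb+a+c(s)$, with $(a,b)$ real and near $(0,z)$, and with $c$ small. By (b), $b\in\C_o$. By the uniqueness in Lemma~\ref{RH},
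\[
x(a,b;s)=\gamma_v\big(s/(1+\sigma_0s)\big).
\]
So $v$ has coordinates $(a,b)$, and $\til L(v)=L_o(b)=0$.
\end{proof}

\begin{remark}\label{notMink}
The flat metric cannot in general be chosen locally Minkowskian. Near $0\in\R^{n-1}$, with $n\geq4$, consider
\[
F(x,v)=(1+|x|^2)|v|+\langle x,v\rangle^2/|v| .
\]
It satisfies Hamel's equation $\partial_v(v\cdot\partial_xF)=2\partial_xF$. So it is projectively flat and has scalar flag curvature \cite{Shen}, and $\tau^2-F^2$ is Weyl-flat by \cite[Corollary~7.5]{IJM}. Its cones are quadratic only for $x=0$, so they are not all linearly equivalent.
\end{remark}

%--------------------------------------------------------------------
\section{Flat metrics with a given smooth lightcone}\label{secsm}
%--------------------------------------------------------------------

\begin{theorem}\label{smooth}
Let $L$ be a smooth pseudo-Finsler metric in dimension $n\geq3$.
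\begin{enumerate}
\item[(i)] $L$ is Weyl-flat if and only if, for every $o$ and every compact $Q\subset A_o$, there is a normalized factor $\varphi$ near $Q$ such that the Jacobi operator of $\varphi L$ vanishes to infinite order along $\C$.
\item[(ii)] Let $L$ be Weyl-flat and $Q\subset\C_o$. Suppose that the flow of a vector field $K$ preserves $\C$, and that $\ell_v(K)\neq0$ for $v\in Q$. Then $\varphi L$ can be chosen flat.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{necessary}, we only have to construct $\varphi$ for a Weyl-flat metric. We may assume that $\kappa=0$. We may also assume that $Q\subset\C_o$, because $\varphi-1$ can be cut off away from the cone. Extend the first integrals of Section~\ref{secinf} to a conic neighborhood by invariance under $\Delta+\sigma\partial_\sigma$.

\emph{Coordinates on $\C$.} Let $\sigma_0(v)$ be the zero of $\mathsf s(v,\cdot)$. It is $1$-homogeneous. Put $\varsigma=\sigma-\sigma_0$ and $s=1/\varsigma$, so that $\D$ is tangent to $\{\varsigma=0\}$. Because of this tangency, in the coordinates $(v,\varsigma)$ the last two fields of \eqref{Dinf} become
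\[
\Delta+\varsigma\partial_\varsigma,\qquad (\varsigma+\sigma_0)w\vv-w\hh-(w\vv\sigma_0)\,\varsigma\partial_\varsigma .
\]
Hence $\D$ contains $w\vv-sH_w$ for all $w\in v^\perp$, where
\[
H_w=w\hh-\sigma_0w\vv-(w\vv\sigma_0)\Delta .
\]
Expand \eqref{ydef} at $\varsigma=0$ as a formal series
\[
y=sb+a+\sum_{k\geq1}c_ks^{-k}.
\]
The coefficients $b,a,c_k$ are smooth functions on $\C$, homogeneous of degrees $1,0,-k$, and $b$ takes values in $\C_o$. The leading terms of $(w\vv-sH_w)y=0$ are
\begin{equation}\label{leading}
H_wb=0,\qquad H_wa=w\vv b,\qquad w\vv a=H_wc_1 .
\end{equation}
At $v(z,u)$ we have $(a,b)=(u\nu(z),z)$. Together with \eqref{leading}, this shows that $(a,b):\C\to\R^n\times\C_o$ is a coordinate system near $Q$. It also shows that the base point $x(a,b)$ satisfies $\partial_ax=I$ at $a=0$.

Write $\partial^a_e=e\cdot\partial_a$ and $\partial^b_e=e\cdot\partial_b$, and define
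\[
V_e=\partial_e^b+(\partial^a_ec_1)\cdot\partial_a,\qquad D_e=V_e-s\,\partial^a_e .
\]
By \eqref{leading}, $H_w=\partial_e^a$ and $w\vv=V_e$ for $e=w\vv b$. Therefore
\begin{equation}\label{lax}
D_ey=0,\qquad V_ex=0
\end{equation}
for all $e\in T_b\C_o$, and $X_0x=H_vx=v$.

\emph{Extension off $\C$.} Parametrize a neighborhood of $\C_o$ by
\[
b=b_0+\varrho\,|b_0|\,\nu(b_0/|b_0|),\qquad b_0\in\C_o,
\]
and let $\mathsf n=\partial_\varrho$. For any $e$, the series $D_ey$ contains only negative powers of $s$, and the coefficient of $s^{-k}$ is $V_ec_k-\partial_e^ac_{k+1}$. So the equations \eqref{lax} with $e=\mathsf n$ determine unique extensions of all the $c_k$ and of $x$ as formal power series in $\varrho$. These have the same homogeneity as before.

Let $e$ be a vector field on $\C_o$, extended so as to commute with $\mathsf n$. In $[D_{\mathsf n},D_e]$ the terms containing $s$ cancel, and
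\[
[D_{\mathsf n},D_e]=[V_{\mathsf n},V_e]=\Xi\cdot\partial_a
\]
for some $\Xi$ independent of $s$. The series $D_ey=\sum_{k\geq1}F_ks^{-k}$ then satisfies $D_{\mathsf n}(D_ey)=\Xi\cdot\partial_ay$. Comparing coefficients,
\[
\Xi=-\partial^a_{\mathsf n}F_1,\qquad V_{\mathsf n}F_k=\partial^a_{\mathsf n}F_{k+1}+\Xi\cdot\partial_ac_k .
\]
All the $F_k$ vanish at $\varrho=0$, so by induction they vanish to all orders. Thus $\Xi=0$, $V_{\mathsf n}(V_ex)=0$, and $V_ex=0$. We conclude that $N=-\partial_ac_1$ as formal series. The homogeneity of $x$ gives $Nb=0$, that is, $X_0c_1=0$. Hence $X_0N=0$ formally.

By Borel's lemma, the series $x$ is the Taylor series of a smooth $0$-homogeneous map. Lemma~\ref{flat} then extends $(a,b)$ to coordinates on $TM$, in which $\C=\{\varrho=0\}$. Let $\til L$ be the function of $b$ that equals $L$ on $T_oM$. It vanishes for $b\in\C_o$, that is, on $\C$. By Lemma~\ref{flat}, its Jacobi operator vanishes to infinite order there. This proves (i).

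\emph{The symmetric case.} Take a chart with $K=\partial_{x^1}$. Replacing $L$ by its value at $x^1=0$ changes neither $\C$ nor $L_o$, and makes $L$ invariant under $K$. In Proposition~\ref{prescribe}, use the invariant hypersurface $\sum_{i\geq2}x^iv^i=0$. It is transverse to $X$, because no $v\in Q$ is parallel to $K$. Take $\nu=K$ and $v(z,u)=(uK,z)$. By uniqueness of the first integrals, the flow of $K$ translates $\mathsf u$ and fixes $\mathsf z$ and $\mathsf s$. So it translates $a$ in the direction $K$ and fixes $b$ and the $c_k$. Thus $\partial^a_{\mathsf n}c_k=0$, and the formal series $c_k$ and $x$ are constant in $\varrho$. All the identities above then hold exactly, and $X_0N\equiv0$.
\end{proof}

\begin{corollary}\label{scalar}
A smooth Finsler metric $F$ in dimension at least three has scalar flag curvature if and only if $\tau^2-F^2$ is anisotropically conformal to a flat metric near the lightcone $\{\tau=F\}$ of each point.
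\end{corollary}

\begin{proof}
By \cite[Corollary~7.5]{IJM}, $F$ has scalar flag curvature if and only if the null Weyl curvature of $\tau^2-F^2$ vanishes. Apply Corollary~\ref{necessary} and Theorem~\ref{smooth}(ii), with $K$ the time translation.
\end{proof}

%--------------------------------------------------------------------
\section{Smooth Weyl-flat metrics that are not conformally flat}\label{secex}
%--------------------------------------------------------------------

Use coordinates $(t,u,\xi^1,\dots,\xi^{n-2})$ on $\R^n$. Let $v_0=\partial_t$ at the origin, and let $e_1=\partial_{\xi^1}$. Appendix~\ref{app} provides a smooth function $h(\alpha,\beta)$ that vanishes for $\beta\leq0$. Near $v_0$, put $\beta=\dot u/\dot t$ and
\begin{gather*}
q(\xi)=\tfrac12\Big((\xi^1)^2-\sum_{j\geq2}(\xi^j)^2\Big),\\
k(t,u,\beta)=\int_0^\beta(\beta-\beta_1)\,\partial_\alpha h(u-t\beta_1,\beta_1)\,\d\beta_1 .
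\end{gather*}
Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\chi=\chi_0\big(\dot\xi^1/(\dot t\sqrt\beta)\big)$ for $\beta>0$, and $\chi=0$ otherwise. Since $k$ vanishes for $\beta\leq0$, the product $\chi k$ is smooth and vanishes to infinite order at $\beta=0$. So
\begin{equation}\label{example}
L=\dot t\,\dot u-q\big(\dot\xi+\chi k\,\dot t\,e_1\big)
\end{equation}
is a pseudo-Finsler metric of index two on a conic neighborhood of $v_0$.

\begin{theorem}\label{counter}
Let $n\geq3$. Near $v_0$, the Jacobi operator of \eqref{example} vanishes to infinite order along the lightcone; in particular, $L$ is Weyl-flat. However, $L$ is not anisotropically conformal to a flat metric on any neighborhood of $v_0$.
\end{theorem}

\begin{proof}
Let $L_0$ and $L_1$ be given by \eqref{example} with $\chi$ replaced by $0$ and $1$. The metric $L_0$ is a constant quadratic form. To see that $L_1$ is flat, apply Lemma~\ref{flat} to
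\[
x(a,b)=a-\Big(\int_0^{\beta}h(a^u-a^t\beta_1,\beta_1)\,\d\beta_1\Big)e_1,\qquad\beta=b^u/b^t .
\]
Here $N=-h(a^u-a^t\beta,\beta)\,e_1\otimes\d\beta$, so $X_0N=0$. Also $X_0x=b-b^tk\,e_1$, so $L_1=L_0(b)$.

A lightlike vector of $L$ near $v_0$ with $\beta>0$ satisfies $|\dot\xi^1/\dot t+\chi k|\geq\sqrt{2\beta}$. Hence $|\dot\xi^1/\dot t|>\sqrt\beta$. So $L$ coincides with $L_0$ or with $L_1$ near every lightlike vector with $\beta\neq0$. These vectors are dense in $\C$, and the first assertion follows.

For $(\alpha,a,b)$ near $0\in\R^3$, let $\gamma(t)$ be the curve given by $\xi^j=0$ for $j\geq2$ and
\[
u=\alpha+\tfrac12tb^2,\qquad \xi^1=a+tb-\mathbf 1_{\{b>0\}}\int_0^{b^2/2}h(u-t\beta_1,\beta_1)\,\d\beta_1 .
\]
This is a smooth family. For $b>0$ it consists of lightlike geodesics of $L_1$ along which $L=L_1$, and likewise with $L_0$ for $b<0$. By continuity, all these curves are lightlike geodesics of $L$. For fixed $t$, the point $\gamma(t)$ is constant along the vector field
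\begin{equation}\label{Lambda}
\Lambda_t=\partial_b-t(\partial_a+b\,\partial_\alpha)+\max(b,0)\,h(\alpha,b^2/2)\,\partial_a .
\end{equation}

Suppose that $\til L=\varphi L$ is flat near $v_0$. By \eqref{laweq} and \eqref{schwarz}, $\varphi^{-1/2}$ is affine along each $\gamma$. On $\C$ the spray of $\til L$ is $X-2P\Delta$, so its affine parameter $s$ satisfies $\d s/\d t=\varphi(\dot\gamma(t))/\varphi(\dot\gamma(0))$. Hence $s=t/(1+\sigma t)$ for a smooth real function $\sigma(\alpha,a,b)$. Define
\[
j_t(\alpha,a,b)=\Big(\dot\gamma(0),\frac{t}{1+\sigma t}\Big)\in TM\times\CC ,
\]
and consider on $TM\times\CC$ the complex one-forms
\[
\eta^l=\d x^l+s\,(\d v^l+\til G^l_j\,\d x^j)+v^l\,\d s,\qquad l=1,\dots,n.
\]
The Jacobi fields of $\til L$ are affine in a parallel frame. So, for small real $s$, the differential of $(v,s)\mapsto\til\gamma_v(s)$ is $\eta$ followed by parallel transport. It follows that
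\[
\d\eta^l\wedge\eta^1\wedge\dots\wedge\eta^n=0,\qquad (j_t^*\eta)(\Lambda_t)=0
\]
for small real $s$ and $t$. The first identity is polynomial in $s$ and the second is rational in $t$. So both hold for complex values, and we take $t=i$.

Let $j_i(0)=(v_0,s_0)$. Since $s_0$ is not real, the $2n$ forms $\eta^l,\bar\eta^l$ are independent there. The complex Frobenius theorem \cite{Nir57} states that an involutive system of smooth complex one-forms that is independent of its conjugate is locally spanned by differentials. So near $(v_0,s_0)$ the $\eta^l$ have the same span as some $\d\Phi^1,\dots,\d\Phi^n$. The functions $\Phi^l\circ j_i$ are annihilated by $\Lambda_i$.

At the origin, $(j_i^*\eta)(\partial_a)\equiv e_1+s_0w$ modulo $v_0$, for some real vector $w$. This is not zero, because $s_0$ is not real. So one of the functions $F=\Phi^l\circ j_i$ has $\partial_aF(0)\neq0$. This contradicts Lemma~\ref{nosol}.
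\end{proof}

\appendix
%--------------------------------------------------------------------
\section{A complex vector field with few first integrals}\label{app}
%--------------------------------------------------------------------

Let $\psi\geq0$ be a nonzero smooth function with compact support in $(-1,1)\times(1,2)$. Put $\lambda_k=2^{4^k}$, $\varepsilon_k=e^{-\sqrt{\lambda_k}}$ and
\[
h(\alpha,\beta)=\sum_{k\geq1}\varepsilon_k\,\psi(\lambda_k\alpha,\lambda_k\beta).
\]
This function is smooth and vanishes for $\beta\leq0$. The proof below uses Gaussian test functions, as in H\"ormander's non-solvability argument \cite{Hor}.

\begin{lemma}\label{nosol}
Let $\Lambda_i$ be the field \eqref{Lambda} with $t=i$. If $F$ is $C^1$ near $0\in\R^3$ and $\Lambda_iF=0$, then $\partial_aF(0)=0$.
\end{lemma}

\begin{proof}
The field $\Lambda=\partial_b-i\partial_a-ib\,\partial_\alpha$ is divergence-free, and it annihilates
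\[
\zeta=\alpha-\tfrac12ab+\tfrac i4(a^2+b^2)\qquad\text{and}\qquad\phi=\zeta+i\zeta^2 .
\]
Near the origin, $\operatorname{Im}\phi\geq\frac18(a^2+b^2)+(\operatorname{Re}\zeta)^2$, which is positive except at $0$. Let $\vartheta$ be a cutoff function with small support, equal to $1$ near $0$. Integration by parts gives, for some $c>0$,
\begin{equation}\label{decay}
\int_{b>0}\vartheta\,e^{i\lambda\phi}\,b\,h(\alpha,b^2/2)\,\partial_aF=\int F\,e^{i\lambda\phi}\,\Lambda\vartheta=O(e^{-c\lambda}).
\end{equation}

Take $\lambda=\lambda_k$ and let $k\to\infty$. On the supports of the terms of $h$ with index less than $k$, we have $b^2/2\geq\lambda_k^{-1/4}$. So these terms contribute $O(\exp(-\lambda_k^{3/4}/4))$ to the left side. The terms with index greater than $k$ contribute $O(\exp(-\lambda_k^2))$. In the $k$-th term, replace $(\alpha,a,b)$ by $(\alpha/\lambda_k,a/\sqrt{\lambda_k},b/\sqrt{\lambda_k})$. By dominated convergence, this term is $\varepsilon_k\lambda_k^{-5/2}\big(I_0\,\partial_aF(0)+o(1)\big)$, where
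\begin{align*}
I_0&=\int_{b>0}b\,\psi(\alpha,b^2/2)\,e^{i\alpha-iab/2-(a^2+b^2)/4}\,\d a\,\d b\,\d\alpha\\
&=2\sqrt\pi\int\psi(\alpha,\beta)\,e^{i\alpha-\beta}\,\d\alpha\,\d\beta .
\end{align*}
Since $|\alpha|<1$ on the support of $\psi$, we have $\operatorname{Re}I_0>0$. All the other terms of \eqref{decay} are $o(\varepsilon_k\lambda_k^{-5/2})$. Hence $\partial_aF(0)=0$.
\end{proof}

\end{document}
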